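\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[unicode=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}

\begin{document}
\title{Elementary divisor domains and their fields of fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helmer asked whether every B\'ezout domain is an elementary divisor domain (\textsl{EDD}), and H\"agg and M\"ortberg recently found a counterexample. We show how the answer depends on the field of fractions: (1) every B\'ezout overring of an excellent domain of dimension at most $2$, such as $\mathbb Z[x]$ or $k[x,y]$, is an \textsl{EDD}; (2) every countable excellent domain of dimension at least $3$ has a B\'ezout overring of Krull dimension at most $3$ which is not an \textsl{EDD}; (3) a B\'ezout domain is an \textsl{EDD} if its field of fractions is quadratically closed, real closed, or a local field. By (1) and (2), Helmer's question has a positive answer for a given finitely generated field iff that field has Kronecker dimension at most $2$.
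\end{abstract}

\maketitle

\section{Introduction}

Rings are commutative and have an identity element. For a ring $R$, we write $\dim R$ for its Krull dimension, $\Pic(R)$ for its Picard group, and $\mathbb M_2(R)$ for its algebra of $2\times 2$ matrices. A vector over $R$ is unimodular if its entries generate the unit ideal. An overring of a domain $D$ is a ring between $D$ and its field of fractions $\Frac(D)$.

Recall that a domain is: (i) a B\'ezout domain if its finitely generated ideals are principal; (ii) an elementary divisor domain, or \textsl{EDD}, if every matrix over it has a Smith normal form, i.e., is equivalent to a diagonal matrix in which each diagonal entry divides the next. A B\'ezout domain is integrally closed, its Picard group is trivial, and its local rings are valuation rings. Both properties (i) and (ii) pass to quotients by prime ideals, and (ii) implies (i).

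Helmer \cite{hel} asked in 1943 whether (i) implies (ii), and he proved this for adequate domains. Kaplansky \cite{kap} reduced the question to $2\times 2$ matrices. Later positive results restrict the maximal spectrum or the stable range (see, e.g., \cite{SW} and \cite{mcg}); they cover all B\'ezout domains of dimension at most $1$. In 2026, H\"agg and M\"ortberg \cite{HM} answered the question in the negative. Their ring is an increasing union of smooth factorial $\mathbb Q$-algebras over which the matrix
\begin{equation}\label{EQ1}
\begin{bmatrix}1+x&y\\ y&1-x\end{bmatrix}
\end{equation}
has no Smith normal form, the obstruction being the M\"obius bundle on a circle.

At the end of the introduction of \cite{CPV}, C\u{a}lug\u{a}reanu, Pop and Vasiu ask which classes of B\'ezout domains contain rings that are not \textsl{EDD}s. We answer this for the classes obtained by fixing a finitely generated field of fractions, and for several other fields. We use the following case of their criterion \cite{CPV}, Thm.\ 1.2, which refines \cite{WW}, Thm.\ 2.1.

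\begin{theorem}[\cite{CPV}]\label{TH0}
A B\'ezout domain $R$ is an \textsl{EDD} iff for each $e\in R$, every invertible $R/Re$-module generated by $2$ elements is free.
\end{theorem}

\begin{definition}\label{D1}
We call a field $K$ a Helmer field if every B\'ezout domain with field of fractions $K$ is an \textsl{EDD}.
\end{definition}

Section \ref{S3} proves the following theorem. It makes no assumption on the spectrum or on the stable range of $R$.

\begin{theorem}\label{TH1}
Let $D$ be an excellent domain with $\dim D\le 2$. Let $R$ be a B\'ezout domain containing $D$ such that $\Frac(R)$ is a finite extension of $\Frac(D)$. Then $\Pic(R/Re)$ is trivial for each $e\in R$. In particular, $R$ is an \textsl{EDD}.
\end{theorem}

\begin{example}\normalfont\label{EX1}
Let $k$ be any field and let $p$ be a prime. All B\'ezout overrings of $\mathbb Z[x]$, $k[x,y]$, $k[[x,y]]$, and $\mathbb Z_p[[x]]$ are \textsl{EDD}s.
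\end{example}

The next theorem, proved in Section \ref{S5}, shows that the bound $2$ is exact.

\begin{theorem}\label{TH2}
Let $D$ be a countable excellent domain with $\dim D\ge 3$. Then $D$ has a B\'ezout overring $R$ with $\dim R\le 3$ which is not an \textsl{EDD}.
\end{theorem}

The Kronecker dimension of a field is its transcendence degree over the prime field, increased by $1$ in characteristic $0$. The two theorems combine as follows.

\begin{corollary}\label{C1}
The following properties hold.

\medskip \textbf{(1)} Let $D$ be a countable excellent domain (e.g., a finitely generated $\mathbb Z$-algebra which is a domain). Then all B\'ezout overrings of $D$ are \textsl{EDD}s iff $\dim D\le 2$.

\smallskip \textbf{(2)} A finitely generated field is a Helmer field iff its Kronecker dimension is at most $2$.

\smallskip \textbf{(3)} A function field in at least $3$ variables over an arbitrary field is not a Helmer field.
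\end{corollary}

Thus $\mathbb Q(x)$ and $\mathbb F_p(x,y)$ are Helmer fields, while $\mathbb Q(x,y)$ and $\mathbb F_p(x,y,z)$ are not. The change can be seen on a single matrix.

\begin{example}\normalfont\label{EX2}
{\bf (1)} Matrix (\ref{EQ1}) has a Smith normal form over every B\'ezout overring of $\mathbb Q[x,y]$. It has none over some B\'ezout overring of $\mathbb Q[x,y,z]$.

\smallskip
{\bf (2)} For each countable field $k$, the matrix $\begin{bmatrix}x&y\\ z&1-x\end{bmatrix}$ has no Smith normal form over some B\'ezout overring of $k[x,y,z]$.
\end{example}

For fields that are not finitely generated, a large transcendence degree need not produce counterexamples. This comes from the following criterion, proved in Section \ref{S6}. Its statement (2) is a variant of the determinant liftability of \cite{CPV}; the useful part is that the weaker statement (3) suffices.

\begin{criterion}\label{CR1}
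For a B\'ezout domain $R$ the following statements are equivalent.

\medskip \textbf{(1)} The ring $R$ is an \textsl{EDD}.

\smallskip \textbf{(2)} For each nonzero $e\in R$ and each $M\in\mathbb M_2(R)$ with $\tr(M)=1$ and $\det(M)\in Re$, there exists $N\in\mathbb M_2(R)$ of trace $0$ such that $\det(M+eN)=0$.

\smallskip \textbf{(3)} For all $e$ and $M$ as in (2), there exists $N\in\mathbb M_2(R)$ of trace $0$ such that $M+eN$ has an eigenvalue in $\Frac(R)$.
\end{criterion}

In Section \ref{S6} we also prove the following theorem.

\begin{theorem}\label{TH3}
Let $K$ be a field. Then the following properties hold.

\medskip \textbf{(1)} If $K$ has no separable quadratic extension, then $K$ is a Helmer field.

\smallskip \textbf{(2)} If $K$ is henselian for a valuation with residue field $k$, then $K$ is a Helmer field iff $k$ is a Helmer field.

\smallskip \textbf{(3)} If $K$ is real closed, then $K$ is a Helmer field.
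\end{theorem}

A finite field is its own only subring with the same field of fractions, so it is a Helmer field. Hence Theorem \ref{TH3} has the following consequence.

\begin{corollary}\label{C2}
A B\'ezout domain whose field of fractions is $\mathbb C$, $\mathbb R$, or a finite extension of $\mathbb Q_p$ or of $\mathbb F_p((t))$ is an \textsl{EDD}.
\end{corollary}

In \cite{CPV}, Thm.\ 1.17(3), B\'ezout domains with algebraically closed fields of fractions are shown to be \textsl{EDD}s provided that they satisfy Lorenzini's condition $(SU)_2$. Theorem \ref{TH3}(1) removes this proviso. Theorem \ref{TH2} gives, in every characteristic, a negative answer to the problem of Fuchs and Salce on B\'ezout domains of finite Krull dimension (see \cite{FS}, Ch.\ III, Probl.\ 5).

The idea of forming a union of regular rings along which a line bundle stays nontrivial is that of \cite{HM}. In our construction the field of fractions stays fixed, and Bertini's irreducibility theorem takes the place of real topology. The proof of Theorem \ref{TH1} ends with the extension of a unit, in the spirit of the unit criterion \cite{CPV}, Thm.\ 1.12. We do not know whether countability can be omitted from Theorem \ref{TH2}, and we do not have a description of all Helmer fields.

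\section{Two lemmas on B\'ezout domains}\label{S2}

For a closed subset $V$ of $\Spec R$, let $\cO(V)$ be the quotient of $R$ by the radical ideal that defines $V$. We will use that the Picard group of a ring is unchanged by dividing out a nil ideal. The next two lemmas are standard.

\begin{lemma}\label{L1}
Let $R$ be a B\'ezout domain and let $V_1,V_2$ be closed subsets of $\Spec R$. Then $\cO(V_1\cup V_2)=\cO(V_1)\times_{\cO(V_1\cap V_2)}\cO(V_2)$. Thus generators of an invertible module over $V_1$ and over $V_2$ that agree over $V_1\cap V_2$ glue to a generator over $V_1\cup V_2$.
\end{lemma}

\begin{proof}
Let $I_1,I_2$ be the radical ideals of $V_1,V_2$. For any ring, $R/(I_1\cap I_2)$ is the fibre product of $R/I_1$ and $R/I_2$ over $R/(I_1+I_2)$. In each local ring of $R$, one of $I_1$ and $I_2$ contains the other. So $I_1+I_2$ is a radical ideal.
\end{proof}

\begin{lemma}\label{L2}
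The residue field $k$ of a valuation ring $W$ of a Helmer field $K$ is a Helmer field.
\end{lemma}

\begin{proof}
Let $\fm$ be the maximal ideal of $W$; we can assume that $\fm\ne 0$. Let $R_0$ be a B\'ezout domain with $\Frac(R_0)=k$, and let $R\subset W$ be its inverse image. Then $\Frac(R)=K$, and the elements of $1+\fm$ are units of $R$. Let $a,b\in R$ be nonzero. If their values differ, then $a/b$ or $b/a$ is in $\fm\subset R$. Otherwise the residue of $a/b$ is a quotient of two comaximal elements of $R_0$. Lifts $\alpha,\beta\in R$ of these are comaximal, and $a/b\in(\alpha/\beta)(1+\fm)$. In both cases $Ra+Rb$ is principal. So $R$ is a B\'ezout domain, hence an \textsl{EDD}, and therefore $R_0=R/\fm$ is an \textsl{EDD}.
\end{proof}

\section{Proof of Theorem \ref{TH1}}\label{S3}

Let $K:=\Frac(R)$. As $\Pic(R)$ is trivial, we can assume that $e\ne 0$.

\medskip
{\bf Step 1: reduction to the class of a point.} Each finitely generated $D$-subalgebra of $R$ is excellent, so its normalization is finite over it; this normalization lies in $R$. Hence $R$ is the directed union of its normal finitely generated $D$-subalgebras $A$ with $e\in A$ and $\Frac(A)=K$. By the dimension inequality, $\dim A\le 2$. Each element of $\Pic(R/Re)$ comes from $\Pic(A/Ae)$ for some such $A$. We fix $A$ and put $J:=\sqrt{Ae}$ and $Z:=\Spec A/J$. The ideals $Re$ and $JR$ have the same radical. So it suffices to show that $\Pic(Z)\to\Pic(R/JR)$ is trivial.

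Call a closed point $z$ of $Z$ good if $\cO_{Z,z}$ is a discrete valuation ring and $A$ is regular at $z$. The ring $A$ is normal of dimension at most $2$, the scheme $Z$ is reduced of dimension at most $1$, and both are excellent. Therefore only finitely many closed points of $Z$ are not good. An invertible module on the affine scheme $Z$ has a section which generates it at these points and at the generic points of $Z$. The divisor of this section is a sum of good points. Thus $\Pic(Z)$ is generated by the invertible modules $\fm/J$, where $\fm\subset A$ is the maximal ideal of a good point.

We fix such an $\fm$ and put
$$\kappa:=A/\fm,\qquad \cL:=(\fm/J)\otimes_AR.$$
We must show that $\cL$ is a free $R/JR$-module. The local ring $A_{\fm}$ is regular of dimension $2$, and $A_{\fm}/JA_{\fm}$ is regular of dimension $1$. So we can choose $x\in J$ and $y\in\fm$ such that $JA_{\fm}=xA_{\fm}$ and $\fm A_{\fm}=xA_{\fm}+yA_{\fm}$.

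\medskip
{\bf Step 2: reduction to a unit.} As $R$ is a B\'ezout domain and $J\subset\fm$, there exist nonzero $g,h\in R$ and $x',y'\in R$ such that
$$\fm R=Rg,\qquad JR=Rgh,\qquad x=gx',\qquad y=gy'.$$
In $R\otimes_AA_{\fm}$, the elements $x'$ and $y'$ are comaximal, and $x'$ and $h$ are associates. As $R/Rg$ is a $\kappa$-algebra, the elements of $A\setminus\fm$ are units in it. Hence in $R/Rg$ too, the pair $(x',y')$ is unimodular, and $x'$ and $h$ generate the same ideal. Put
$$T:=V(g)\cap V(h)=V(g)\cap V(x').$$
Then $y'$ is a unit of $\cO(T)$.

The module $\cL$ has a generator over each of the two closed sets that cover $V(JR)=V(g)\cup V(h)$. Over $V(g)$ it is generated by $y\otimes 1$, because $y$ spans $\fm/(J+\fm^2)$. Over $V(h)$, the multiplication map
$$\cL\to\fm R/JR=Rg/Rgh\cong R/Rh$$
is a surjection of invertible modules, hence an isomorphism. Let $s$ be the generator over $V(h)$ that corresponds to $1$. Over $T$ we have $y\otimes 1=y's$.

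Suppose that $y'\in\cO(T)$ is the restriction of a unit $u$ of $\cO(V(g))$. Then $u^{-1}(y\otimes 1)$ and $s$ glue by Lemma \ref{L1}, and $\cL$ is free. It remains to find $u$.

\medskip
{\bf Step 3: extension of the unit.} The unimodular pair $(x',y')$ defines a morphism
$$f:\Spec R/Rg\to\mathbb P^1_{\kappa}$$
whose fibre over the point $o:=(0:1)$ has $T$ as its underlying set.

We first check that at most one prime maps to the generic point of $\mathbb P^1_\kappa$. Put $\tau:=x/y=x'/y'$. We have $A_{\fm}[\tau]/(y)=\kappa[\tau]$, a polynomial ring. The localization $W$ of $A_{\fm}[\tau]$ at $(y)$ is a discrete valuation ring of $K$ with residue field $\kappa(\tau)$. If $f(P)$ is the generic point, then $\tau\in R_P$ and the residue of $\tau$ is transcendental over $\kappa$. So $R_P$ dominates $W$, which forces $R_P=W$. This determines $P$.

Let $T'$ be the closure of $V(g)\setminus T$. We claim that $T\cap T'$ is either empty or a single point with residue field $\kappa$. Let $Q\in T\cap T'$. The set $V(g)\setminus T$ is the spectrum of $(R/Rg)[1/x']$, so each point of its closure is a specialization of one of its points. Thus $Q$ contains a prime $P\in V(g)\setminus T$. As $f(P)\ne o$ specializes to $f(Q)=o$, it is the generic point. So $P$ is the prime of the previous paragraph, and $R/P$ is a $\kappa$-algebra with field of fractions $\kappa(\tau)$. Since $x'\in Q$ and $y'\notin Q$, the local ring $(R/P)_Q$ dominates the discrete valuation ring $\kappa[\tau]_{(\tau)}$, and hence equals it. This determines $Q$ and shows that its residue field is $\kappa$. The claim follows.

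By the claim, $\cO(T\cap T')$ is $0$ or $\kappa$. So there exists a nonzero $c\in\kappa$ which agrees with $y'$ on $T\cap T'$. Now $c$ is a unit of the $\kappa$-algebra $\cO(T')$, and $V(g)=T\cup T'$. By Lemma \ref{L1}, the unit $y'$ on $T$ and the unit $c$ on $T'$ glue to the required unit $u$.

Hence $\Pic(R/Re)$ is trivial, and $R$ is an \textsl{EDD} by Theorem \ref{TH0}. Thus Theorem \ref{TH1} holds.

\begin{remark}\normalfont
The bound on the dimension is what makes $\fm$ a maximal ideal. In dimension $3$, the generators of $\Pic(Z)$ are classes of curves. The element $c$ is then a rational function on a curve, and it need not be a unit on $T'$.
\end{remark}

\section{Test triples}\label{S4}

Let $\Lambda$ be an excellent local ring (possibly a field) with residue field $\kappa$. We write snc for `reduced with simple normal crossings'; in particular, the irreducible components of an snc divisor are regular.

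\begin{definition}\label{D2}
A test triple over $\Lambda$ is a triple $(X,Z,\xi)$ such that:

\medskip \textbf{(1)} $X$ is a regular integral scheme of dimension $3$, quasi-projective over $\Lambda$;

\smallskip \textbf{(2)} $Z$ is a nonempty connected snc divisor on $X$, contained in the closed fibre, and $\dim\cO_{X,z}=3$ for each closed point $z$ of $Z$;

\smallskip \textbf{(3)} $\xi$ is a line bundle on $Z$ whose class is not in the image of $\Pic(X)\to\Pic(Z)$.
\end{definition}

The irreducible components $Z_i$ of $Z$ are regular quasi-projective surfaces over $\kappa$. For $i\ne j$, the scheme $Z_i\cap Z_j$ is a disjoint union of regular integral curves, which we call double curves. As $Z$ is snc, sections of a line bundle on the $Z_i$ that agree on all double curves glue to a section on $Z$.

We show that test triples survive two operations: blowing up, and removing a suitable hypersurface.

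\begin{lemma}\label{L3}
Let $(X,Z,\xi)$ be a test triple. Let $\rho:X'\to X$ be a composite of blow-ups along regular centres such that $Z':=\rho^{-1}(Z)_{\mathrm{red}}$ is an snc divisor. Then $(X',Z',\rho^*\xi)$ is a test triple.
\end{lemma}

\begin{proof}
The morphism $\rho$ is projective and birational, with geometrically connected fibres. So $Z'$ is connected. The dimensions are as required by the dimension formula. It remains to check Definition \ref{D2}(3). Write $\rho$ as $X'=X_n\to\cdots\to X_0=X$, where each step blows up an irreducible regular centre of codimension at least $2$. Call a complete curve in $X_l$ vertical if it maps to a closed point of $Z$.

We first show, by induction on $l$, that a line bundle $\cL$ on $X_l$ of degree $0$ on all vertical curves is isomorphic, near the inverse image of $Z$, to the pullback of a line bundle on $X$. For $l\ge 1$, write $\cL$ as the pullback of some $\mathcal M\in\Pic(X_{l-1})$ twisted by $mE$, where $E$ is the last exceptional divisor and $m\in\mathbb Z$. If the centre meets the inverse image of $Z$, then a line in a fibre of $E$ is vertical, and so $m=0$. Otherwise $E$ is disjoint from the inverse image of $Z$. In both cases $\cL$ agrees with the pullback of $\mathcal M$ near that inverse image. Each vertical curve in $X_{l-1}$ is the image of one in $X_l$. So $\mathcal M$ has degree $0$ on vertical curves, and the induction applies.

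Assume now that $\rho^*\xi$ extends to $X'$. An extension has degree $0$ on vertical curves. Hence there exists $\mathcal M\in\Pic(X)$ such that, for $\eta:=\xi\otimes\mathcal M^{-1}|_Z$, the line bundle $\rho^*\eta$ on $Z'$ has a generator $\sigma$. The strict transform of $Z_i$ is proper and birational over the regular scheme $Z_i$. Therefore $\sigma$ descends to a generator $\sigma_i$ of $\eta|_{Z_i}$. Moreover, $\sigma$ is constant on each reduced geometric fibre of $Z'\to Z$, as such a fibre is proper and connected. So $\sigma_i$ and $\sigma_j$ agree at all points of the reduced scheme $Z_i\cap Z_j$. They glue to a generator of $\eta$. Thus $\xi\cong\mathcal M|_Z$, a contradiction.
\end{proof}

\begin{lemma}\label{L4}
Let $(X,Z,\xi)$ be a test triple and let $X\to\mathbb P^N_\Lambda$ be an immersion. For each sufficiently large $d$, there exists a form $F$ of degree $d$ over $\Lambda$ such that $(X_F,Z_F,\xi|_{Z_F})$ is a test triple. Here $X_F$ and $Z_F$ are the open sets on which $F$ does not vanish.
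\end{lemma}

\begin{proof}
We choose $F$ by lifting a form over $\kappa$ that has the following two properties.

\smallskip
(a) The divisor of $F$ on each $Z_i$ is a prime divisor.

(b) The zero set of $F$ on each double curve is finite and nonempty.

\smallskip
If $\kappa$ is infinite, then a general form of degree $d$ has both properties. For (b), it suffices that $F$ vanish neither identically on the projective closure of a double curve nor at the finitely many boundary points. For (a), as $\dim Z_i=2$, a general hypersurface section of each geometric component of $Z_i$ is irreducible by Bertini's theorem (see \cite{jou}, Thm.\ 6.3). These components are conjugate over $\kappa$, so the section of $Z_i$ is irreducible. It is reduced because, over an infinite field, a general hypersurface section of a reduced projective scheme is reduced (see \cite{FOV}, Cor.\ 3.4.14).

If $\kappa$ is finite, we consider proportions of forms of degree $d$ as $d\to\infty$. The proportion of forms whose zero set on $Z_i$ is irreducible tends to $1$ by the theorem of Charles and Poonen (see \cite{CP}, Thms.\ 1.1 and 1.2). The proportion of forms satisfying (b) also tends to $1$. Indeed, for a curve $C$, the proportion of forms vanishing on $C$ tends to $0$, and so does the proportion of forms with no zero on $C$, because $\prod_{z}(1-|\kappa(z)|^{-1})=0$ for the product over the closed points of $C$. Finally, the proportion of forms that cut the smooth locus of $Z$ transversally has a positive limit by Poonen's theorem (see \cite{poo}, Thm.\ 1.1). So for all large $d$ there is a form with these three properties, and it satisfies (a) and (b).

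Each $Z_i$ and each double curve meets $X_F$, so $Z_F$ is connected. Suppose that $\xi|_{Z_F}$ extends to a line bundle on $X_F$. As $X$ is regular, that line bundle extends to some $\mathcal M$ on $X$. Then $\eta:=\xi\otimes\mathcal M^{-1}|_Z$ has a generator $\sigma$ over $Z_F$. By (a), for each $i$ there exists $m_i\in\mathbb Z$ such that $\sigma F^{-m_i}$ is a generator of $\eta(-m_id)$ over all of $Z_i$.

On a double curve contained in $Z_i\cap Z_j$, it follows that $F^{m_i-m_j}$ has neither zeros nor poles. Hence $m_i=m_j$ by (b). As $Z$ is connected, all $m_i$ are equal to one integer $m$. The generators $\sigma F^{-m}$ on the $Z_i$ agree on a dense open subset of each double curve, so they glue. Thus $\xi\cong\mathcal M(md)|_Z$, a contradiction.
\end{proof}

If $X$ is projective over an affine $\Lambda$-scheme, then the scheme $X_F$ of Lemma \ref{L4} is affine.

We use embedded resolution in the following form, due to Cossart, Jannsen and Saito (see \cite{CJS}, Thm.\ 1.4 and Cor.\ 1.5). \emph{If $B$ is a nowhere dense closed subset of dimension at most $2$ of a regular excellent scheme $X$, then there exists a composite $\rho:X'\to X$ of blow-ups along regular centres such that $\rho^{-1}(B)_{\mathrm{red}}$ is an snc divisor.}

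\begin{lemma}\label{L5}
Let $(\Spec A,Z,\xi)$ be a test triple and let $(a,b)\in A^2$. Then there exists a test triple $(\Spec A',Z',\xi')$ such that $A'$ is an overring of $A$, $Z'$ is the reduced inverse image of $Z$, $\xi'$ is the pullback of $\xi$, and $A'a+A'b$ is principal.
\end{lemma}

\begin{proof}
We can assume that $ab(a-b)\ne 0$. Let $\rho:X'\to\Spec A$ be an embedded resolution of $Z\cup V(ab(a-b))$. The reduced inverse image of $Z$ is a union of components of an snc divisor. So Lemma \ref{L3} gives a test triple on $X'$.

The ideal $\mathcal I:=a\cO_{X'}+b\cO_{X'}$ is invertible, by the following argument of \cite{BM}, Lem.\ 4.7. In a local ring of $X'$, each of $a$, $b$, and $a-b$ is a unit times a monomial in a fixed regular system of parameters. Divide all three by the greatest common divisor of $a$ and $b$, and suppose that neither $a$ nor $b$ becomes a unit. Then some parameter $t$ divides $a-b$. It divides neither $a$ nor $b$, as these are now coprime. Modulo $t$, the elements $a$ and $b$ are equal nonunits, and they are unit multiples of monomials in disjoint sets of the other parameters. This is impossible in a regular local ring.

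By Lemma \ref{L4} we can replace $X'$ by an affine open subscheme that carries a test triple. On an affine scheme of finite type over $\Lambda$, every line bundle is very ample over $\Lambda$. Apply Lemma \ref{L4} to an immersion with $\cO(1)=\mathcal I$. We get an affine test triple on which $\mathcal I^d$ is trivial for some $d\ge 1$. Apply it once more, with a large degree $d'$ prime to $d$. On the resulting affine scheme $\Spec A'$, both $\mathcal I^d$ and $\mathcal I^{d'}$ are trivial. Hence $\mathcal I$ is trivial there, i.e., $A'a+A'b$ is principal.
\end{proof}

\begin{proposition}\label{P1}
Let $(\Spec A,Z,\xi)$ be a test triple with $A$ countable, and let $J\subset A$ be the ideal of $Z$. Then $A$ has a B\'ezout overring $R$ such that the pullback of $\xi$ to $R/JR$ is not free. If $\xi$ is generated by $2$ sections, then $R$ is not an \textsl{EDD}.
\end{proposition}

\begin{proof}
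List the elements of $A^2$ as $(a_n,b_n)$ with $n\ge 0$. Starting from $A_0:=A$, Lemma \ref{L5} gives test triples $(\Spec A_n,Z_n,\xi_n)$ with
$$A_0\subset A_1\subset A_2\subset\cdots\subset\Frac(A)$$
such that $A_{n+1}a_n+A_{n+1}b_n$ is principal. Let $R$ be the union of the $A_n$. After multiplication by a nonzero element of $A$, any two elements of $R$ form one of the pairs $(a_n,b_n)$. So $R$ is a B\'ezout domain.

The ring $R/JR$ is the direct limit of the rings $A_n/JA_n$. If $\xi$ became free over $R/JR$, then it would become free over some $A_n/JA_n$. Then $\xi_n$ would be trivial, contrary to Definition \ref{D2}(3). As $JR$ is principal, the last assertion follows from Theorem \ref{TH0}.
\end{proof}

\section{Proof of Theorem \ref{TH2} and applications}\label{S5}

We first find a regular local overring of $D$ of dimension $3$. After localizing at a prime of height $3$, we can assume that $D$ is local of dimension $3$. Let $Y$ be the normalization of the blow-up of its maximal ideal; it is of finite type over $D$. The closed fibre of $Y$ is the support of a nonzero Cartier divisor, so $Y$ is regular at the generic points of this fibre. As the regular locus of $Y$ is open, it contains a closed point of the closed fibre. The local ring $\Lambda$ of $Y$ at this point is a countable excellent regular overring of $D$. It has dimension $3$ by the dimension formula. Let $\kappa$ be its residue field.

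Next we construct a test triple over $\Lambda$. Let $X_1$ be the blow-up of the closed point of $\Spec\Lambda$, with exceptional divisor $E=\mathbb P^2_\kappa$. Let $C\subset E$ be the conic $t_0t_2=t_1^2$, which we identify with $\mathbb P^1_\kappa$. Let $X$ be the blow-up of $X_1$ along $C$, and let $Z$ be its exceptional divisor. Then $Z$ is a $\mathbb P^1$-bundle $q:Z\to C$. The line bundle $\xi:=q^*\cO_{\mathbb P^1}(1)$ is generated by $2$ sections.

The group $\Pic(X)$ is generated by $\cO(Z)$ and by the pullback of $\cO(E)$. On the fibres of $q$, the first has degree $-1$, while the second and $\xi$ have degree $0$. So if $\xi$ extended to $X$, it would be a power of the restriction of the second generator, which is $q^*\cO_{\mathbb P^1}(-2)$. This is impossible because $q^*$ is injective on Picard groups. Hence $(X,Z,\xi)$ is a test triple.

As $X$ is projective over $\Lambda$, Lemma \ref{L4} makes this triple affine. Proposition \ref{P1} then gives a B\'ezout overring $R$ of $\Lambda$ which is not an \textsl{EDD}. An overring of a noetherian domain of dimension $3$ has dimension at most $3$. Thus Theorem \ref{TH2} holds.

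\begin{proof}[Proof of Corollary \ref{C1}]
Part (1) follows from Theorems \ref{TH1} and \ref{TH2}.

For part (2), let $K$ be a finitely generated field. Each subring of $K$ with field of fractions $K$ contains a finitely generated $\mathbb Z$-algebra with field of fractions $K$. Such an algebra is countable and excellent, and its dimension is the Kronecker dimension of $K$. So part (2) follows from part (1).

For part (3), let $K$ be a finite extension of $k(x_1,\ldots,x_n)$ with $n\ge 3$. Choose a valuation of $k$ whose residue field $k_1$ is algebraic over the prime field; e.g., extend to $k$ a lexicographic monomial valuation on a transcendence basis. Take its Gauss extension to $k(x_1,\ldots,x_n)$ and extend it further to $K$. The residue field is finite over $k_1(x_1,\ldots,x_n)$, so it is the field of fractions of a countable finitely generated $k_1$-algebra of dimension $n$. It is not a Helmer field by Theorem \ref{TH2}. Hence $K$ is not a Helmer field by Lemma \ref{L2}.
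\end{proof}

\begin{proof}[Proof of Example \ref{EX2}]
The first assertion of part (1) follows from Theorem \ref{TH1}. For the other assertions, let $k:=\mathbb Q$ in part (1). Let $A:=k[x,y,z]$, let $M$ be the matrix in question, and let $e:=\det(M)$. The surface $Z:=V(e)$ is smooth and irreducible. On $Z$, the matrix $M/\tr(M)$ is an idempotent of rank $1$; let $\xi$ be its image.

In part (1), $Z$ is the cylinder $x^2+y^2=1$, and $\xi$ induces the M\"obius bundle on its real points. In part (2), $Z$ is the complement of the diagonal in $\mathbb P^1\times\mathbb P^1$, and $\xi$ is the restriction of $\cO(-1,0)$, which generates $\Pic(Z)\cong\mathbb Z$. So $\xi$ is nontrivial in both cases. As $\Pic(A)$ is trivial, $(\Spec A,Z,\xi)$ is a test triple over $k$.

Let $R$ be given by Proposition \ref{P1}. The entries of $M$ generate the unit ideal. If $M$ had a Smith normal form over $R$, it would be equivalent to $\diag(1,e)$, and its image modulo $Re$ would be free. But this image is the pullback of $\xi$.
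\end{proof}

\section{Proof of Criterion \ref{CR1} and Theorem \ref{TH3}}\label{S6}

We first prove Criterion \ref{CR1}. Let $e$ and $M$ be as in its statement (2). By the Cayley--Hamilton theorem, the reduction of $M$ modulo $Re$ is an idempotent of rank $1$. Its image $L$ is an invertible $R/Re$-module generated by $2$ elements. Conversely, each such module is the image of a $2\times 2$ idempotent of trace $1$ and determinant $0$, and this idempotent lifts to a matrix of trace $1$ over $R$. So by Theorem \ref{TH0}, $R$ is an \textsl{EDD} iff $L$ is free for all $e$ and $M$.

We show that $(1)\Rightarrow(2)$. Choose a nonzero column $v\in R^2$ whose reduction generates $L$. The greatest common divisor of its entries is a unit modulo $Re$, so after dividing by it we can assume that $v$ is unimodular. There exists a row $w$ such that $M\equiv vw$ modulo $Re$. Taking traces gives $wv\equiv 1$. Choose a row $w_0$ with $w_0v=1$ and replace $w$ by $w+(1-wv)w_0$; then $wv=1$. The matrix $vw$ has trace $1$ and determinant $0$, and it equals $M+eN$ for some $N$. As $e\ne 0$, we have $\tr(N)=0$.

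The implication $(2)\Rightarrow(3)$ is clear.

We show that $(3)\Rightarrow(1)$. Replacing $M$ by $M+eN$ changes neither $L$ nor the hypotheses on $M$. So we can assume that $M$ has eigenvalues $\lambda$ and $\mu=1-\lambda$ in $\Frac(R)$. They lie in $R$, as $R$ is integrally closed. Since $\lambda+\mu=1$ and $\lambda\mu\in Re$, we have
$$R/Re\cong R/(Re+R\mu)\times R/(Re+R\lambda).$$
As $R$ is a B\'ezout domain, an eigenvector for $\lambda$ can be scaled to a unimodular vector $v\in R^2$. Over the first factor we have $\lambda=1$, so $v=Mv$ is a unimodular vector in the rank $1$ direct summand $L$. Thus $L$ is free over the first factor. By symmetry it is free over the second one, and hence it is free. So Criterion \ref{CR1} holds.

\medskip
We now prove Theorem \ref{TH3}. Let $R$ be a B\'ezout domain with $\Frac(R)=K$, and let $e$ and $M$ be as in Criterion \ref{CR1}. To prove that $R$ is an \textsl{EDD}, it suffices to find $N\in\mathbb M_2(R)$ of trace $0$ such that
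\begin{equation}\label{EQ2}
t^2-t+\det(M+eN)
\end{equation}
has a root in $K$.

If Polynomial (\ref{EQ2}) is irreducible, then it is separable. So in part (1) we can take $N=0$.

The `only if' of part (2) follows from Lemma \ref{L2}. For the `if', let $W$ be the henselian valuation ring and $\fm$ its maximal ideal. By Hensel's lemma it suffices to find $N$ with $\det(M+eN)\in\fm$.

Let $W'$ be the subring of $K$ generated by $R$ and $W$. It is a valuation ring whose maximal ideal $\fm'$ is contained in $\fm$. Put $P:=R\cap\fm'$. The valuation ring $R_P$ is dominated by $W'$, so $R_P=W'$. Hence $\bar R:=R/P$ is a B\'ezout domain with field of fractions $k':=W'/\fm'$. The ring $\bar W:=W/\fm'$ is a henselian valuation ring of $k'$, with maximal ideal $\bar\fm:=\fm/\fm'$. If $e\in P$, we take $N=0$. Otherwise, as matrices of trace $0$ lift from $\bar R$ to $R$, it suffices to find $\bar N\in\mathbb M_2(\bar R)$ of trace $0$ such that
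\begin{equation}\label{EQ3}
\det(\bar M+\bar e\bar N)\in\bar\fm.
\end{equation}
Here bars denote reductions modulo $P$, and $\bar e\ne 0$. We consider two cases.

\medskip
{\bf Case 1: $W'=W$.} Then $k'=k$ is a Helmer field, so $\bar R$ is an \textsl{EDD}. By Criterion \ref{CR1}(2), we can make the determinant in (\ref{EQ3}) equal to $0$.

\medskip
{\bf Case 2: $W'\ne W$.} Then the valuation $\nu$ of $\bar W$ is nontrivial. Each element of $k'$ is a finite sum of products of elements of $\bar R$ and $\bar W$. Therefore $\nu$ takes arbitrarily negative values on $\bar R$.

We show that $\bar R$ is dense in $k'$ for $\nu$. Let $\alpha=a/b\in k'$ with $a,b\in\bar R$. For nonzero $c\in\bar R$, put $\varepsilon:=1/(cb)$. With $t=\alpha+s$, the monic polynomial $t^2+c(bt-a)$ over $\bar R$ equals
$$\varepsilon^{-1}\bigl(\varepsilon s^2+(1+2\varepsilon\alpha)s+\varepsilon\alpha^2\bigr).$$
We can choose $c$ so that $\nu(\varepsilon)$ is as large as we wish, and in particular so that $\varepsilon,\varepsilon\alpha,\varepsilon\alpha^2\in\bar\fm$. Hensel's lemma then gives a root $s\in\bar\fm$, and $\nu(s)=\nu(\varepsilon\alpha^2)$. The element $\alpha+s$ of $k'$ is integral over $\bar R$, so it lies in $\bar R$. This proves the density.

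The matrix $\bar e^{-1}\bigl(\diag(1,0)-\bar M\bigr)\in\mathbb M_2(k')$ has trace $0$, and for this value of $\bar N$ the determinant in (\ref{EQ3}) vanishes. By density and continuity, a sufficiently close matrix $\bar N\in\mathbb M_2(\bar R)$ of trace $0$ satisfies (\ref{EQ3}). So part (2) holds.

\medskip
For part (3), the convex hull of $\mathbb Z$ in a real closed field is a henselian valuation ring whose residue field is archimedean and real closed. By part (2), we can assume that $K$ is archimedean. Take $N:=\diag(n,-n)$ with $n\in\mathbb Z$. Then $\det(M+eN)$ is a quadratic polynomial in $n$ with leading coefficient $-e^2<0$, so it is negative for large $n$. For such $n$, Polynomial (\ref{EQ2}) has positive discriminant and hence a root in $K$. Thus Theorem \ref{TH3} holds.

\begin{thebibliography}{99}

\bibitem{BM} E. Bierstone, P. D. Milman, \textsl{Semianalytic and subanalytic sets}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{67} (1988), 5--42.

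\bibitem{CPV} G. C\u{a}lug\u{a}reanu, H. F. Pop, A. Vasiu, \textsl{Matrix invertible extensions over commutative rings. Part III: Hermite rings}, arXiv preprint, 2024.

\bibitem{CP} F. Charles, B. Poonen, \textsl{Bertini irreducibility theorems over finite fields}, J. Amer. Math. Soc. \textbf{29} (2016), 81--94.

\bibitem{CJS} V. Cossart, U. Jannsen, S. Saito, \textsl{Desingularization: invariants and strategy. Application to dimension 2}, Lecture Notes in Math. \textbf{2270}, Springer, 2020.

\bibitem{FOV} H. Flenner, L. O'Carroll, W. Vogel, \textsl{Joins and intersections}, Springer Monogr. Math., Springer, 1999.

\bibitem{FS} L. Fuchs, L. Salce, \textsl{Modules over non-Noetherian domains}, Math. Surveys Monogr. \textbf{84}, Amer. Math. Soc., 2001.

\bibitem{HM} C. H\"agg, A. M\"ortberg, \textsl{A B\'ezout domain that is not an elementary divisor domain}, arXiv:2609.35229, 2026.

\bibitem{hel} O. Helmer, \textsl{The elementary divisor theorem for certain rings without chain condition}, Bull. Amer. Math. Soc. \textbf{49} (1943), 225--236.

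\bibitem{jou} J.-P. Jouanolou, \textsl{Th\'eor\`emes de Bertini et applications}, Progr. Math. \textbf{42}, Birkh\"auser, 1983.

\bibitem{kap} I. Kaplansky, \textsl{Elementary divisors and modules}, Trans. Amer. Math. Soc. \textbf{66} (1949), 464--491.

\bibitem{mcg} W. Wm. McGovern, \textsl{B\'ezout rings with almost stable range 1}, J. Pure Appl. Algebra \textbf{212} (2008), 340--348.

\bibitem{poo} B. Poonen, \textsl{Bertini theorems over finite fields}, Ann. of Math. (2) \textbf{160} (2004), 1099--1127.

\bibitem{SW} T. S. Shores, R. Wiegand, \textsl{Some criteria for Hermite rings and elementary divisor rings}, Canad. J. Math. \textbf{26} (1974), 1380--1383.

\bibitem{WW} R. Wiegand, S. Wiegand, \textsl{Finitely generated modules over Bezout rings}, Pacific J. Math. \textbf{58} (1975), 655--664.

\end{thebibliography}

\end{document}
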